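# Robust Convex Regularization of Arbitrary Unions of Subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how well convex regularization can recover signals from a union of subspaces. With $M$ subspaces of dimension $k$, exhaustive search is robust from a number of random measurements of order $k+\log M$. Known convex priors, such as $\ell^1$-analysis and $\ell^1$-synthesis priors, match this count only under assumptions on the relative position of the subspaces.

We prove that no such assumption is needed. Every union of subspaces admits a convex regularizer that recovers each of its signals, exactly and robustly, from about $3(k+\log M)$ Gaussian measurements. We find the sharp form of this count, which is asymptotic to $2\log M$ when $\log M\gg k$. In Gaussian noise, and for any forward operator, a convex regularizer satisfies the oracle inequality of model selection with leading constant one. The results extend to smooth manifolds and to arbitrary compact classes. We also prove two limitations: the regularizer cannot always be an $\ell^1$-analysis prior, and no seminorm identifies the position of every single jump from fewer than linearly many Gaussian measurements. The regularizer is built by optimal transport of the noise onto the model. It is not efficiently computable in general.

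**Index Terms:** convex regularization, union of subspaces, analysis and synthesis priors, inverse problems, noise robustness, optimal transport.

## I. Introduction

### A. Inverse Problems and Convex Priors

We observe
$$y=\Phi x_0+w\in\mathbb R^Q,$$
where $x_0\in\mathbb R^N$ is unknown, $\Phi$ is linear and $w$ is noise. Given a convex function $R$, one estimates $x_0$ by solving
$$\min_x\ \tfrac12\|y-\Phi x\|^2+\lambda R(x),\tag{$\mathcal P_\lambda$}$$
or, without noise,
$$\min_x\ R(x)\quad\text{subject to}\quad \Phi x=y.\tag{$\mathcal P_0$}$$

The function $R$ stands in for the knowledge that $x_0$ lies in, or near, a nonconvex set $\Sigma$. Most of the theory fixes $R$ and asks which signals it recovers. We fix $\Sigma$ and ask what the best convex $R$ can achieve.

### B. Notations

The norm $\|\cdot\|$ is the Euclidean norm, or the operator norm for a matrix. The orthogonal projector on a subspace $T$ is $P_T$. The standard Gaussian measures on $\mathbb R^N$ and on $T$ are $\gamma$ and $\gamma_T$, and $g$ is a standard Gaussian vector.

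A *regularizer* is a proper lower semicontinuous convex function with values in $\mathbb R\cup\{+\infty\}$. Its subdifferential is $\partial R$. The distance to the empty set is $+\infty$. Logarithms are natural, and $C$ is an absolute constant that may change from line to line.

### C. Synthesis and Analysis Priors

A dictionary $D=(d_i)_{i=1}^P$ defines a synthesis prior $\min\{\|\alpha\|_1:D\alpha=x\}$ and an analysis prior $\|D^*x\|_1$. Total variation is the main example of the second kind.

Vaiter, Peyré, Dossal and Fadili [1] gave a criterion, $\mathbf{IC}<1$, under which an analysis prior has three properties:

- the signal is identifiable without noise;
- the $\ell^2$ error is proportional to the noise;
- the solution lies in the same subspace as the signal.

They also showed that the criterion fails for signals as simple as a staircase. It is natural to ask whether such failures come from the choice of prior or from convexity itself.

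### D. Union of Subspaces Model

The signals targeted by an analysis prior lie in the cospaces $\operatorname{Ker}D_J^*$ [1], [2]. Those targeted by a synthesis prior lie in spans of few atoms. Both are instances of the following setting [3]–[5].

**Definition 1.** A *model* is a finite or countable family of affine subspaces $\mathcal G_J\subset\mathbb R^N$, of dimensions $k_J$, together with weights $\Delta_J$ such that
$$\sum_J e^{-\Delta_J}\le1 .$$
We write $\Sigma=\bigcup_J\mathcal G_J$.

For $M$ subspaces one may take $\Delta_J=\log M$. Searching through all the subspaces gives robust recovery from a number of Gaussian measurements of order $k+\log M$ [4]. It also gives a denoising risk of order $\sigma^2(k_J+\Delta_J)$ [5]. These bounds do not depend on the angles between the subspaces, and they are our benchmark.

### E. Organization of this Paper

Section II states the results. Section III compares them with earlier work, and Section IV applies them to several models. Section V contains the proofs.

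## II. Contributions

We establish the following.

1. **Existence of an optimal regularizer.** Every model has a convex regularizer whose subdifferential, at each signal of the model, is close to a typical noise vector.
2. **Identifiability and robustness to bounded noise.** This regularizer matches exhaustive search for Gaussian measurements.
3. **Robustness to Gaussian noise.** For any $\Phi$, a convex regularizer matches model selection in prediction error.
4. **Limits.** Analysis priors do not suffice, and exact identification of the subspace cannot be added to these guarantees.

### A. Existence of an Optimal Regularizer

We measure a regularizer by a quantity that is standard in convex recovery [6]–[8].

**Definition 2.** The *Gaussian criterion* of $R$ at $x$ is
$$\mathbf{GC}(R,x)=\mathbb E\operatorname{dist}\big(g,\partial R(x)\big)^2 .$$

The next theorem is the main result of the paper.

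**Theorem 1.** *Consider any model, fix $\theta\in(0,1)$, and set*
$$\delta_J=k_J+\frac1\theta\Big(2\Delta_J+k_J\log\frac1{1-\theta}\Big).\tag{1}$$
*There is a regularizer $R$, infinite outside the affine hull of $\Sigma$, such that*
$$\mathbf{GC}(R,x)\le\delta_J\qquad\text{for every }J\text{ and every }x\in\mathcal G_J .$$
*If all the $\mathcal G_J$ are linear, $R$ can be chosen of the form*
$$R(x)=\inf\Big\{\sum_i\varphi(x_i):\ x=\sum_i x_i,\ x_i\in\Sigma\Big\},\tag{2}$$
*with finite sums, $\varphi\ge0$ and $\varphi(tx)=|t|\varphi(x)$. It is then a seminorm on the span of $\Sigma$.*

*If all the $\mathcal G_J$ are points, one may take $\theta=1$ and $\delta_J=2\Delta_J$.*

The bound involves neither the ambient dimension nor the position of the subspaces. The choice $\theta=2/3$ gives
$$\delta_J\le3(k_J+\Delta_J).\tag{3}$$

For $M\ge2$ subspaces of dimension $k\ge1$, let $\zeta>1$ solve $\zeta-1-\log\zeta=2(\log M)/k$. The choice $\theta=1-1/\zeta$ turns (1) into
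$$\delta^\star(k,M)=k(1+\zeta)\ \le\ k+\big(\sqrt k+\sqrt{2\log M}\big)^2 .$$
Thus $\delta^\star\sim2k$ when $\log M\ll k$, and $\delta^\star\sim2\log M$ when $\log M\gg k$. This value is sharp in every regime.

**Proposition 1.** *Let $\Sigma$ consist of $M$ mutually orthogonal subspaces of dimension $k$ that span $\mathbb R^N$. For every regularizer $R$ that is finite on $\Sigma$, there is $x_0\in\Sigma$ with*
$$\mathbf{GC}(R,x_0)\ge(1-o(1))\,\delta^\star(k,M)$$
*as $M\to\infty$, uniformly in $k$ and $R$. Moreover, fix $\varepsilon>0$ and let $\Phi$ be Gaussian with $Q\le(1-\varepsilon)\delta^\star(k,M)$. Then the probability that $x_0$ is the unique solution of $(\mathcal P_0)$ tends to zero.*

The subspaces can also be curved. A *patch* of dimension $k$ is a set
$$\{a+u+f(u):\ u\in T,\ \|u\|\le r\},$$
where $T$ is a $k$-dimensional subspace, $f$ takes values in $T^\perp$, the derivative $f'$ is $L$-Lipschitz with $f'(0)=0$, and $rL\le N^{-1/2}$.

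**Theorem 2.** *Let $(\mathcal G_J)$ be countably many patches of dimensions $k_J$, and let $\sum_Je^{-\Delta_J}\le1$. There is a regularizer $R$ such that $\mathbf{GC}(R,x)\le C(1+k_J+\Delta_J)$ for every $J$ and every $x\in\mathcal G_J$.*

**Remark 1.** These are existence results. Evaluating $R$ may be as hard as exhaustive search, and the complexity bounds of [9] suggest that this is unavoidable for some models.

### B. Identifiability and Robustness to Bounded Noise

We call $\Phi$ *Gaussian* if its entries are independent $\mathcal N(0,1)$ variables.

**Theorem 3.** *Let $R$ be given by Theorem 1, let $x_0\in\mathcal G_J$, and let $\Phi$ be Gaussian. Suppose that $t>0$ and*
$$\kappa=\sqrt{Q-1}-\sqrt{\delta_J}-t>0 .$$
*With probability at least $1-e^{-t^2/2}$, both of the following hold.*

1. *For $y=\Phi x_0$, the signal $x_0$ is the unique solution of $(\mathcal P_0)$.*
2. *For every $w$ and every $\lambda>0$, problem $(\mathcal P_\lambda)$ has a solution, and every solution $x^\star$ satisfies*
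$$\|x^\star-x_0\|\le\frac{(\lambda+\|w\|)^2}{4\lambda\kappa}.$$

*The same holds for the regularizer of Theorem 2, with its bound in place of $\delta_J$.*

So slightly more than $\delta_J$ measurements suffice, and the choice $\lambda=\|w\|$ gives an error of at most $\|w\|/\kappa$. The regularizer does not depend on $\Phi$, $Q$, $J$ or $x_0$. A signal outside the model is handled by applying the theorem to its projection $x_J$ on $\mathcal G_J$, with noise $w+\Phi(x_0-x_J)$.

As in [1], the guarantee concerns one signal at a time. For a union of lines it is uniform, and the regularizer is a weighted $\ell^1$-synthesis prior.

**Corollary 1.** *For any dictionary $D$ with $P\ge2$ nonzero atoms there are weights $\omega_i\ge0$ with the following property. Let*
$$R(x)=\min\Big\{\sum_i\omega_i|\alpha_i|:D\alpha=x\Big\},$$
*and let $\Phi$ be Gaussian with $Q\ge C\log P$. With probability at least $1-e^{-Q/50}$, for all $y$, every minimizer $x^\star$ of $\|y-\Phi x\|+R(x)$ satisfies*
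$$\|x^\star-ad_i\|\le\frac4{\sqrt Q}\,\|y-a\Phi d_i\|\qquad\text{for all }i\text{ and all }a\in\mathbb R .$$

Taking for $D$ a net of the unit sphere of any cone gives uniform recovery of that cone, up to a precision set by the net.

### C. Robustness to Gaussian Noise

We now let $\Phi$ be any fixed matrix.

**Theorem 4.** *For every model and every $\Phi$ there is a regularizer $R$ with the following property. Let $x_0\in\mathbb R^N$ be arbitrary, let $w\sim\mathcal N(0,\sigma^2\mathrm{Id})$, and take $\lambda=\sigma$. Then $(\mathcal P_\lambda)$ has a solution, and every solution satisfies*
$$\mathbb E\|\Phi x^\star-\Phi x_0\|^2\le\inf_J\Big\{\operatorname{dist}(\Phi x_0,\Phi\mathcal G_J)^2+\sigma^2\delta_J\Big\}.$$
*For each $J$ and $t>0$, with probability at least $1-e^{-t^2/2}$,*
$$\|\Phi x^\star-\Phi x_0\|^2\le\operatorname{dist}(\Phi x_0,\Phi\mathcal G_J)^2+\sigma^2\big(\sqrt{\delta_J}+t\big)^2 .$$

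Here $R$ depends on $\Phi$, but not on $\sigma$ or $x_0$. Applying the theorem to the points of a net gives a result for arbitrary classes.

**Corollary 2.** *Let $\mathcal F\subset\mathbb R^N$ be covered by $e^H$ balls of radius $\varepsilon$, and let $\Phi=\mathrm{Id}$. There is a regularizer for which*
$$\sup_{x_0\in\mathcal F}\mathbb E\|x^\star-x_0\|^2\le\varepsilon^2+2\sigma^2H .$$

### D. Limits of Convex Regularization

The regularizer (2) is a synthesis prior whose atoms are the signals of the model. It cannot in general be replaced by an analysis prior, however redundant.

**Proposition 2.** *For every $N\ge3$ there is a union $\Sigma$ of $N^3$ lines in $\mathbb R^N$ with the following property. For every dictionary $D$ there is $x_0\in\Sigma$ such that, for $R=\|D^*\cdot\|_1$ and Gaussian $\Phi$ with $Q\le N-1$, the signal $x_0$ is the unique solution of $(\mathcal P_0)$ with probability at most $N^{-1/2}$.*

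For the same model, Theorem 3 needs only $(6+o(1))\log N$ measurements.

The third property studied in [1] is that $x^\star$ lies exactly in the subspace of $x_0$. Changing the seminorm cannot restore it.

**Proposition 3.** *Let $R$ be any nonzero seminorm on $\mathbb R^N$. There is a piecewise constant signal $x_0$ with exactly one jump for which the following holds. Let $\mathcal G$ be the plane of signals that are constant on each side of this jump, and let $\Phi$ be Gaussian with $2\le Q\le N$. With probability at least $1-C\sqrt{Q/N}$, there is $c>0$ such that no solution of $(\mathcal P_\lambda)$ lies in $\mathcal G$ when $0<\lambda<c$ and $\|w\|\le c\lambda$.*

For signals with one jump, $\ell^2$-robustness therefore costs $O(\log N)$ measurements, while exact identification costs order $N$. When the noise is small, the jump can still be found by projecting the solution in Theorem 3 onto the model.

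## III. Related Works

### A. Previous Works on Specific Convex Priors

Guarantees for analysis priors with random measurements are known for tight frames [10] and for total variation in two dimensions [11]. In one dimension, total variation needs about $\sqrt{sN}$ Gaussian measurements to recover all signals with $s$ jumps [12]. For a signal with well separated jumps, $s\operatorname{polylog}N$ suffice [13].

Atomic norms [6] give a convex prior for any model, but the resulting number of measurements must be computed case by case. For groups of coordinates, Rao, Recht and Nowak [14] obtained a bound of the form $k+(\sqrt k+\sqrt{2\log M})^2$ per active group. Theorem 1 shows that a bound of this form is attainable for subspaces in any position.

Several lower bounds apply to particular families of regularizers. Combining norms does not exploit simultaneous structures [15], and coordinate-separable penalties cannot reach the fast prediction rate for all designs [16]. Among all convex penalties, a gap in the exact asymptotic risk is known in the proportional regime [17]. That gap is compatible with our results, whose constants are larger than one.

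### B. Previous Works on Optimal Regularizers

The closest line of work is that of Traonmilin and Gribonval [18] and of Traonmilin, Gribonval and Vaiter [19]. They ask which convex regularizer is best for a given model, and reduce the question to atomic norms with atoms in the model. For criteria based on restricted isometries, they prove that the $\ell^1$ and nuclear norms are optimal for sparse vectors and low-rank matrices. Our proof of Proposition 1 uses a reduction of the same kind.

Optimal regularizers for a data distribution are studied in [20] under a different criterion. In online learning, a universality theorem of a similar spirit is known for mirror descent [21]. To our knowledge, no earlier result attains the order $k+\log M$ with a convex regularizer for every union of subspaces.

Oracle inequalities like those of Theorem 4 are known for model selection [5] and, with leading constant one, for exponential weights and $Q$-aggregation [22], [23]. These estimators are not, in general, solutions of $(\mathcal P_\lambda)$ with a convex $R$.

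Our proofs use two classical tools: power diagrams with prescribed masses [24] and Talagrand's transport inequality [25]. The passage from $\mathbf{GC}$ to recovery bounds is also known [6]–[8], [26], and we include it for completeness. The new part is the construction of regularizers with small $\mathbf{GC}$, in Theorems 1 and 2.

## IV. Examples

### A. Cosparse Signals and Piecewise Constant Signals

Let $D$ be any dictionary with $P$ atoms, and let $\mathcal G_J=\operatorname{Ker}D_J^*$. For $s=P-|J|$, set
$$\Delta_J=\log\binom Ps+(s+1)\log2 .$$
By (3), a single regularizer satisfies
$$\mathbf{GC}(R,x)\le3\big(\dim\mathcal G_J+s\log(eP/s)+s+1\big)\qquad\text{for all }J\text{ and }x\in\mathcal G_J .$$
No frame bound of $D$ appears.

On a connected graph with $P$ edges, a signal with $s\ge1$ jumps has $\dim\mathcal G_J\le s+1$. It is thus recovered from $O(s\log(eP/s))$ Gaussian measurements. In one dimension, with a known number $s=o(N)$ of jumps, $(2+o(1))\,s\log(N/s)$ measurements suffice. This includes staircases and signals with adjacent jumps.

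### B. Coherent Dictionaries and Correlated Designs

Let $\mathcal G_J$ be the span of $s$ atoms of an arbitrary dictionary, with the same weights. Every $s$-sparse combination of atoms is then recovered, as a signal, from $O(s\log(eP/s))$ Gaussian measurements, whatever the coherence.

With $D=\mathrm{Id}$, Theorem 4 gives a convex penalty with prediction error $O(\sigma^2s\log(eN/s))$ for every design $\Phi$. No restricted eigenvalue condition is needed.

### C. Generative Models and Manifolds

Consider a ReLU network with $k$ inputs and $L$ layers of width at most $n$. Its range lies in a union of at most $(n+1)^{kL}$ affine subspaces of dimension at most $k$. A convex program therefore recovers each of its outputs from $O(kL\log(n+1))$ measurements. This is the count obtained in [27] by nonconvex minimization.

A compact $k$-dimensional $C^2$ submanifold without boundary, of volume $v$ and reach $\tau$, is covered by $N^{Ck}\max(1,v/\tau^k)$ patches. This follows from the standard local estimates in terms of the reach [28]. Theorems 2 and 3 give exact and robust convex recovery from
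$$O\big(k\log N+\log\max(1,v/\tau^k)\big)$$
measurements, which is of the order of the embedding bound in [29].

### D. Images with Smooth Edges

Corollary 2 does not depend on $N$. It applies in the white noise model by working in the span of the net. A class with entropy $H(\varepsilon)\asymp\varepsilon^{-p}$ thus has a convex regularizer with risk $O(\sigma^{4/(2+p)})$, which is the minimax rate [30].

For binary images whose edge is the graph of a $C^\alpha$ function, $p=2/\alpha$. Convex regularization therefore attains the optimal rate $\sigma^{2\alpha/(\alpha+1)}$ for every $\alpha>0$, without a logarithmic factor.

## V. Proofs

The construction has three steps. Given a prior on finitely many signals, we choose a convex function whose subdifferentials have Gaussian masses equal to the prior probabilities. Gaussian concentration then bounds $\mathbf{GC}$ on average under that prior. Finally, $\mathbf{GC}$ is convex in the regularizer, so a minimax argument turns the average bound into a bound at every point.

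For a set $X\subset\mathbb R^N$, a function $\varphi:X\to\mathbb R$ and a point $x\in X$, define the *cell*
$$C^X_\varphi(x)=\big\{\eta:\ \varphi(x')\ge\varphi(x)+\langle\eta,x'-x\rangle\ \text{ for all }x'\in X\big\}.$$
It is the closed convex set of those $\eta$ for which $x$ maximizes $\langle\eta,\cdot\rangle-\varphi$ over $X$. Set
$$d^X(\varphi,x)=\mathbb E\operatorname{dist}\big(g,C^X_\varphi(x)\big)^2 .$$

The constraints defining a cell are linear in the pair $(\eta,\varphi)$. Hence $d^X(\cdot,x)$ is convex. When $X$ is finite, it is also lower semicontinuous: for each $g$ the distance is lower semicontinuous in $\varphi$, and Fatou's lemma applies.

### A. Preparatory Lemmata

The first lemma is due to [24].

**Lemma 1.** *Let $X$ be finite and let $\pi$ be a positive probability on $X$. There is $\varphi$ such that $\gamma(C^X_\varphi(x))=\pi(x)$ for all $x\in X$.*

*Proof.* Consider
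$$F(\varphi)=\mathbb E\max_{x\in X}\big(\langle g,x\rangle-\varphi(x)\big)+\sum_x\pi(x)\varphi(x).$$
This function is continuous and is unchanged when a constant is added to $\varphi$. It satisfies $F(\varphi)\ge(\min\pi)(\max\varphi-\min\varphi)$, so it has a minimizer.

Two distinct cells meet inside a hyperplane, so the maximum is almost surely attained at a single point. Hence $F$ is differentiable, with partial derivatives $\pi(x)-\gamma(C^X_\varphi(x))$. These vanish at the minimizer. ∎

Talagrand's inequality [25] states that $W_2(\nu,\gamma)^2\le2\,\mathrm{KL}(\nu\|\gamma)$ for every probability measure $\nu$, in every dimension. Applied to $\nu=\gamma(\cdot\mid B)$, it gives
$$\mathbb E\operatorname{dist}(g,B)^2\le2\log\frac1{\gamma(B)}\tag{4}$$
for every closed set $B$ of positive measure. We need a version for the slices of a set.

**Lemma 2.** *Let $T$ be a subspace of dimension $k$, and let $A$ be closed with $\gamma(A)>0$. For $\eta\in A$ let $S(\eta)=\{\eta'\in A:P_T\eta'=P_T\eta\}$. If $\eta\sim\gamma(\cdot\mid A)$ is independent of $g$, then*
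$$\mathbb E\operatorname{dist}\big(g,S(\eta)\big)^2\le k+\frac1\theta\Big(2\log\frac1{\gamma(A)}+k\log\frac1{1-\theta}\Big).$$
*For $k=0$ the bound $2\log(1/\gamma(A))$ holds.*

*Proof.* The case $k=0$ is (4). For $p\in T$, let $A_p=\{q\in T^\perp:p+q\in A\}$ and $a(p)=\gamma_{T^\perp}(A_p)$. The vector $p=P_T\eta$ has density $a/\gamma(A)$ with respect to $\gamma_T$.

Fix $\eta$. By (4) in $T^\perp$, and since $a\le1$ and $\theta\le1$,
$$\mathbb E_g\operatorname{dist}\big(g,S(\eta)\big)^2\le k+\|p\|^2+2\log\frac1{a(p)}\le k+\frac2\theta\log\frac{e^{\theta\|p\|^2/2}}{a(p)} .$$
Jensen's inequality gives
$$\mathbb E\log\frac{e^{\theta\|p\|^2/2}}{a(p)}\le\log\frac{\int e^{\theta\|p\|^2/2}\,d\gamma_T(p)}{\gamma(A)}=\log\frac1{\gamma(A)}+\frac k2\log\frac1{1-\theta}.\qquad∎$$

The next lemma passes from bounds on average to a bound at every point.

**Lemma 3.** *Let $\Sigma\subset\mathbb R^N$ be nonempty and let $\delta:\Sigma\to[0,\infty)$. Suppose that for every finite $X\subset\Sigma$ and every positive probability $\pi$ on $X$ there is $\varphi$ with*
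$$\sum_{x\in X}\pi(x)\,d^X(\varphi,x)\le\sum_{x\in X}\pi(x)\,\delta(x).\tag{5}$$
*Then there is a regularizer $R$, infinite outside the affine hull of $\Sigma$, with $\mathbf{GC}(R,x)\le\delta(x)$ for all $x\in\Sigma$.*

*If moreover $0\in\Sigma$, and $\Sigma$ and $\delta$ are invariant under $x\mapsto tx$ for all $t\ne0$, then $R$ can be chosen of the form (2).*

*Proof.*

*Step 1: finite sets.* Fix a finite $X\subset\Sigma$ and $\varepsilon>0$. We claim that some $\varphi$ satisfies
$$d^X(\varphi,x)\le\delta(x)+\varepsilon\qquad\text{for all }x\in X.\tag{6}$$
Let $\mathcal U$ be the set of $u\in\mathbb R^X$ for which some $\varphi$ satisfies $d^X(\varphi,x)-\delta(x)\le u(x)$ for all $x\in X$. This set is convex, nonempty by (5), and stable under increasing the coordinates.

Suppose that the constant vector $\varepsilon$ is not in $\mathcal U$. Separation gives a probability $\pi$ with $\langle\pi,u\rangle\ge\varepsilon$ for all $u\in\mathcal U$. Every $u\in\mathcal U$ satisfies $u\ge-\max_X\delta$. Mixing $\pi$ with a small multiple of the uniform distribution therefore gives a positive probability $\pi'$ with $\langle\pi',u\rangle>0$ on $\mathcal U$. This contradicts (5).

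*Step 2: compactness.* Fix $o\in\Sigma$. From now on, take $X\ni o$ and $\varepsilon\le1$, and normalize $\varphi(o)=0$.

Suppose that (6) holds, and let $\bar\eta$ be the mean of the projection of $g$ on $C^X_\varphi(x)$. Then $\bar\eta$ lies in this cell, and $\|\bar\eta\|^2\le\delta(x)+1$ because $\mathbb Eg=0$. Using these vectors at $x$ and at $o$ gives
$$|\varphi(x)|\le b(x):=\big(1+\max(\delta(x),\delta(o))\big)^{1/2}\|x-o\| .$$

The product $\prod_{x\in\Sigma}[-b(x),b(x)]$ is compact. Let $\mathcal K(X,\varepsilon)$ be the set of its elements whose restriction to $X$ satisfies (6). This set is closed, and it is nonempty by Step 1, after extending $\varphi$ by zero. It decreases when $X$ grows or $\varepsilon$ decreases. Hence the intersection $\mathcal K$ of all these sets is nonempty, compact and convex.

For $x\in\Sigma$, the cell $C^\Sigma_\varphi(x)$ is an intersection of closed sets in $\mathbb R^N$, so it is the intersection of countably many of them. It is thus the decreasing limit of cells $C^{X_n}_\varphi(x)$ with $X_n$ finite. The distances to these cells increase to the distance to their intersection. Monotone convergence shows that
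$$\mathcal K=\big\{\varphi:\ \varphi(o)=0,\ \ d^\Sigma(\varphi,x)\le\delta(x)\text{ for all }x\in\Sigma\big\}.$$

*Step 3: the regularizer.* Take $\varphi\in\mathcal K$ and extend it by $+\infty$ outside $\Sigma$. Let $R$ be its largest lower semicontinuous convex minorant. It is infinite outside the closed convex hull of $\Sigma$.

For $x\in\Sigma$, the cell $C^\Sigma_\varphi(x)$ is nonempty. Each $\eta$ in it defines an affine minorant of $\varphi$, hence of $R$, that equals $\varphi(x)$ at $x$. So $R(x)=\varphi(x)$ and $C^\Sigma_\varphi(x)\subset\partial R(x)$. This proves the first assertion.

*Step 4: homogeneity.* Take $o=0$. For $t\neq0$, let $\varphi_t(x)=\varphi(tx)/|t|$. Then
$$C^\Sigma_{\varphi_t}(x)=\operatorname{sign}(t)\,C^\Sigma_\varphi(tx),$$
so $\varphi_t\in\mathcal K$. Replacing $\varphi$ by $(\varphi+\varphi_{-1})/2$, we may assume that $\varphi$ is even.

By Step 3, $\varphi$ is convex on every line through $0$ contained in $\Sigma$. Thus $\varphi_t(x)$ is nonnegative and decreases as $t\downarrow0$. Its pointwise limit $\varphi_0$ belongs to $\mathcal K$ and satisfies $\varphi_0(tx)=|t|\varphi_0(x)$.

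Define $R$ by (2) with $\varphi_0$, and let $\eta\in C^\Sigma_{\varphi_0}(x)$. Testing with $x'=0$ and $x'=2x$ gives $\langle\eta,x\rangle=\varphi_0(x)$. It follows that $\langle\eta,\cdot\rangle\le\varphi_0$ on $\Sigma$, hence $\langle\eta,\cdot\rangle\le R$ everywhere, with equality at $x$. Therefore $\eta\in\partial R(x)$. ∎

The last lemma is a standard consequence of Gordon's comparison theorem; compare [26].

**Lemma 4.** *Let $K$ be closed and convex with $\mathbb E\operatorname{dist}(g,K)^2\le\delta$, and let $\Phi$ be Gaussian. With probability at least $1-e^{-t^2/2}$,*
$$\|\Phi h\|+\sup_{\eta\in K}\langle\eta,h\rangle\ge\big(\sqrt{Q-1}-\sqrt\delta-t\big)\|h\|\qquad\text{for all }h.$$

*Proof.* Let $K'$ be the intersection of $K$ with a large closed ball, and let $\psi$ be its support function. Set $Z=\min_{\|h\|=1}(\|\Phi h\|+\psi(h))$. Gordon's theorem [31] states that, with $g'$ standard Gaussian in $\mathbb R^Q$,
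$$\mathbb EZ\ge\mathbb E\|g'\|+\mathbb E\min_{\|h\|=1}\big(\psi(h)-\langle g,h\rangle\big).$$
The last minimum is at least $-\operatorname{dist}(g,K')$. We have $\mathbb E\|g'\|>\sqrt{Q-1}$, and $\mathbb E\operatorname{dist}(g,K')$ decreases to a limit at most $\sqrt\delta$ as the ball grows. So $\mathbb EZ\ge\sqrt{Q-1}-\sqrt\delta$ for a large enough ball. Since $Z$ is a $1$-Lipschitz function of $\Phi$, Gaussian concentration concludes. ∎

### B. Proof of Theorem 1

For $x\in\Sigma$, choose a label $J(x)$ that minimizes $\delta_J$ among the subspaces containing $x$, and put $\delta(x)=\delta_{J(x)}$. The minimum exists because only finitely many $\Delta_J$ lie below any given bound. By Lemma 3, it suffices to verify (5).

Fix $X$ and $\pi$, take $\varphi$ from Lemma 1, and write $C(x)=C^X_\varphi(x)$. For each label $J$ that occurs in $X$, let
$$X_J=\{x\in X:J(x)=J\},\qquad A_J=\bigcup_{x\in X_J}C(x),\qquad\pi_J=\pi(X_J)=\gamma(A_J).$$
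Let $T$ be the direction of $\mathcal G_J$.

*Step 1: each cell contains whole slices of $A_J$.* Let $x\in X_J$ and $\eta\in C(x)$. Let $\eta'\in A_J$ satisfy $P_T\eta'=P_T\eta$. Then $\eta'\in C(x')$ for some $x'\in X_J$. Since $x-x'\in T$,
$$\langle\eta',x-x'\rangle=\langle\eta,x-x'\rangle\ge\varphi(x)-\varphi(x').$$
The point $x'$ maximizes $\langle\eta',\cdot\rangle-\varphi$ over $X$, so $x$ does too. Hence $\eta'\in C(x)$. In the notation of Lemma 2 with $A=A_J$, we have shown that $S(\eta)\subset C(x)$.

*Step 2: one subspace.* If $\eta\sim\gamma(\cdot\mid A_J)$, then $\eta$ lies in $C(x)$ with probability $\pi(x)/\pi_J$. Step 1 and Lemma 2 give
$$\sum_{x\in X_J}\pi(x)\,d^X(\varphi,x)\le\pi_J\Big(\delta_J+\frac2\theta\log\frac{e^{-\Delta_J}}{\pi_J}\Big).$$

*Step 3: summation.* By Jensen's inequality,
$$\sum_J\pi_J\log\frac{e^{-\Delta_J}}{\pi_J}\le\log\sum_Je^{-\Delta_J}\le0.\tag{7}$$
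Summing Step 2 over $J$ proves (5). When the subspaces are linear, $\Sigma$ and $\delta$ have the invariance required in the second part of Lemma 3. ∎

### C. Proof of Theorem 2

We again verify (5). Choose labels that minimize $k_J+\Delta_J$, and define $\varphi$, $C(x)$, $X_J$ and $A_J$ as above. The cells no longer contain slices of $A_J$, so we first shear them.

Fix $J$, with patch data $a,T,f,r,L$ and dimension $k$. Fix also an integer $\ell\ge1$, and set
$$A=A_{J,\ell}=\big\{\eta\in A_J:\ (\ell-1)\sqrt N\le\|\eta\|\le\ell\sqrt N\big\}.$$
We only consider pairs $(J,\ell)$ with $\gamma(A)>0$. Write $\eta=(p,q)\in T\times T^\perp$, and write each $x\in X_J$ as $a+u_x+f(u_x)$.

*Step 1: shearing.* Let $\Lambda=\ell\sqrt N L$, and define
$$\Psi_x(p,q)=(\tilde p,q),\qquad\tilde p=p+f'(u_x)^*q+\Lambda u_x .$$
This affine map preserves Lebesgue measure. Since $rL\le N^{-1/2}$, we have $\|\tilde p-p\|\le2\ell$ on $A$.

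Let $\eta\in A\cap C(x)$ and $x'\in X_J$, and put $v=u_{x'}-u_x$. Taylor's formula gives
$$\varphi(x')-\varphi(x)\ge\langle p+f'(u_x)^*q,v\rangle-\tfrac\Lambda2\|v\|^2 .$$
With $\tilde\varphi(x)=\varphi(x)+\frac\Lambda2\|u_x\|^2$, this reads
$$\tilde\varphi(x')-\tilde\varphi(x)\ge\langle\tilde p,u_{x'}-u_x\rangle .$$
Let $B_x\subset T$ be the set of first components of $\Psi_x(A\cap C(x))$. The last inequality shows that two sets $B_x$ and $B_{x'}$ with $x\ne x'$ meet inside a hyperplane of $T$. Hence $\sum_x\gamma_T(B_x)\le1$.

*Step 2: the sheared slices are large.* Let
$$a_x(\tilde p)=\gamma_{T^\perp}\big\{q:(\tilde p,q)\in\Psi_x(A\cap C(x))\big\}.$$
Draw $\eta\sim\gamma(\cdot\mid A)$, and let $x$ be the point whose cell contains it. Changing variables by $\Psi_x$ on each cell gives
$$\mathbb E\,\frac{e^{(\|p\|^2-\|\tilde p\|^2)/2}}{a_x(\tilde p)}\le\frac{\sum_x\gamma_T(B_x)}{\gamma(A)}\le\frac1{\gamma(A)} .$$
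Put $H=\log(1/\gamma(A))$. By Jensen's inequality,
$$\mathbb E\log\frac1{a_x(\tilde p)}\le H+\tfrac12\mathbb E\|\tilde p\|^2 .$$
We also have $\mathbb Ee^{\|p\|^2/4}\le2^{k/2}/\gamma(A)$, and therefore $\mathbb E\|p\|^2\le4H+2k$.

*Step 3: distance to the cell.* Given an independent $g$, let $q'$ be a point nearest to $P_{T^\perp}g$ in the slice defining $a_x(\tilde p)$. The point $(p',q')=\Psi_x^{-1}(\tilde p,q')$ lies in $A\cap C(x)$, and $\|p'-p\|\le4\ell$. Using (4) and Step 2,
$$\mathbb E\operatorname{dist}(g,C(x))^2\le\mathbb E\big(\|P_Tg\|+\|p\|+4\ell\big)^2+2\,\mathbb E\log\frac1{a_x(\tilde p)}\le C(k+H+\ell^2).$$

*Step 4: summation.* The sets $A_{J,\ell}$ partition $\mathbb R^N$ up to null sets. Let $\pi_{J,\ell}$ be their masses. Since $\sum_{J,\ell}e^{-\Delta_J-\ell}\le1$, the argument of (7) gives
$$\sum_{J,\ell}\pi_{J,\ell}\log\frac1{\pi_{J,\ell}}\le\sum_{J,\ell}\pi_{J,\ell}(\Delta_J+\ell).$$
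Moreover $\sum\pi_{J,\ell}\,\ell^2\le\mathbb E(1+\|g\|/\sqrt N)^2\le4$. Summing Step 3 with the weights $\pi_{J,\ell}$ proves (5) with $\delta(x)=C(1+k_{J(x)}+\Delta_{J(x)})$. Lemma 3 concludes. ∎

### D. Proofs of Theorem 3 and Corollary 1

Apply Lemma 4 with $K=\partial R(x_0)$. On the resulting event,
$$\|\Phi h\|+R(x_0+h)-R(x_0)\ge\kappa\|h\|\qquad\text{for all }h.\tag{8}$$
Taking $h\in\operatorname{Ker}\Phi$ proves the first assertion of Theorem 3. Inequality (8) also makes the objective of $(\mathcal P_\lambda)$ coercive, so a solution $x^\star=x_0+h$ exists.

The optimality condition $\Phi^*(w-\Phi h)\in\lambda\partial R(x^\star)$ gives
$$\lambda\big(R(x_0)-R(x^\star)\big)\ge\|\Phi h\|^2-\langle w,\Phi h\rangle .$$
Together with (8), this yields
$$\lambda\kappa\|h\|\le(\lambda+\|w\|)\|\Phi h\|-\|\Phi h\|^2\le\tfrac14(\lambda+\|w\|)^2,$$
which proves Theorem 3.

For Corollary 1, apply Theorem 1 to the lines $\mathbb Rd_i$, with $\Delta_i=\log P$ and $\theta=2/3$. Then (2) has the stated form with $\omega_i=\varphi(d_i)$.

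Apply Lemma 4 to each $\partial R(d_i)$ with $t=\sqrt Q/4$. If $Q\ge C\log P$, then $\kappa\ge\sqrt Q/2$, and all $P$ events hold with probability at least $1-Pe^{-Q/32}\ge1-e^{-Q/50}$. For $z=ad_i$, the set $\partial R(z)$ contains $\partial R(d_i)$ or its opposite. So (8) holds at every such $z$. With $h=x^\star-z$, minimality gives
$$\kappa\|h\|\le\|\Phi h\|+\|y-\Phi z\|-\|y-\Phi x^\star\|\le2\|y-\Phi z\| .\qquad∎$$

### E. Proofs of Theorem 4 and Corollary 2

Apply Theorem 1 in $\mathbb R^Q$ to the subspaces $\Phi\mathcal G_J$, whose dimensions are at most $k_J$. Call the resulting regularizer $\tilde R$, and set $R=\tilde R\circ\Phi$. The domain of $\tilde R$ lies in $\operatorname{Im}\Phi$. Hence the solutions of $(\mathcal P_\sigma)$ are exactly the preimages of the unique minimizer $z^\star$ of $\frac12\|y-z\|^2+\sigma\tilde R(z)$.

Write $z_0=\Phi x_0$ and $w=\sigma g$. Let $z$ be the projection of $z_0$ on $\Phi\mathcal G_J$, and let $\eta$ be the projection of $g$ on $\partial\tilde R(z)$. Since $y-z^\star\in\sigma\partial\tilde R(z^\star)$, monotonicity of the subdifferential gives
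$$\langle z^\star-z_0,z^\star-z\rangle\le\sigma\langle g-\eta,z^\star-z\rangle .$$
Twice the left side equals $\|z^\star-z_0\|^2+\|z^\star-z\|^2-\|z-z_0\|^2$. Twice the right side is at most $\sigma^2\|g-\eta\|^2+\|z^\star-z\|^2$. Therefore
$$\|z^\star-z_0\|^2\le\|z-z_0\|^2+\sigma^2\operatorname{dist}\big(g,\partial\tilde R(z)\big)^2 .$$
Taking expectations gives the first bound of Theorem 4. The second follows from Gaussian concentration, since the distance is $1$-Lipschitz in $g$.

Corollary 2 is the case where the $\mathcal G_J$ are the centers of the balls, $\Delta_J=H$ and $\theta=1$. ∎

### F. Proof of Proposition 1

The convex hull of $\Sigma$ is $\mathbb R^N$, so $R$ is finite and continuous. Let $x_0$ maximize $R$ among the unit vectors of $\Sigma$, and assume that $x_0\in\mathcal G_1$. Let $\mathcal D$ be the closed convex cone generated by $\{x-x_0:R(x)\le R(x_0)\}$.

This cone contains $x-x_0$ for every unit vector $x\in\Sigma$. In particular it contains the tangent space $T=\mathcal G_1\cap x_0^\perp$. Its polar contains $\partial R(x_0)$, so
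$$\mathbf{GC}(R,x_0)\ge\mathbb E\|P_{\mathcal D}g\|^2,$$
where $P_{\mathcal D}$ is the projection on $\mathcal D$.

Form $\ell$ disjoint groups of $M'=\lfloor(M-1)/\ell\rfloor$ subspaces other than $\mathcal G_1$. In each group, choose the unit vector that has the largest inner product with $g$. Let $v$ be the average of these $\ell$ vectors, and put $u=v-x_0$. Then $u\in\mathcal D$, $u\perp T$ and $\|u\|^2=1+1/\ell$. Moreover $\mathbb E\langle g,u\rangle=m$, the expected maximum of $M'$ independent $\chi_k$ variables. Since $T+\mathbb R_+u\subset\mathcal D$,
$$\mathbb E\|P_{\mathcal D}g\|^2\ge\mathbb E\|P_Tg\|^2+\frac{\mathbb E\langle g,u\rangle_+^2}{1+1/\ell}\ge k-1+\frac{m^2}{1+1/\ell}.$$

Take $\ell=\lceil\log M\rceil$, so that $\log M'\sim\log M$. It remains to show that $m^2\ge(1-o(1))k\zeta$. Passing to subsequences, we may assume that $(\log M)/k$ has a limit in $[0,\infty]$.

- If the limit is $0$, then $\zeta\to1$, $k\to\infty$ and $m^2\ge k-1$.
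- If the limit is $\infty$, then $k\zeta\sim2\log M$. Also $m$ is at least the expected maximum of $M'$ standard Gaussians, which is asymptotic to $\sqrt{2\log M}$.
- Otherwise, fix $\zeta'$ with $1<\zeta'<\lim\zeta$. Cramér's theorem gives $\mathbb P(\chi_k^2\ge k\zeta')=\exp\big(-\frac k2(\zeta'-1-\log\zeta')+o(k)\big)$. Multiplied by $M'$, this tends to infinity. Hence $m^2\ge(1-o(1))k\zeta'$.

So the statistical dimension $\mathbb E\|P_{\mathcal D}g\|^2$ is at least $(1-o(1))\delta^\star(k,M)$, which proves the first assertion.

By [7, Theorem 7.1], if the descent cone has statistical dimension $\bar\delta$ and $Q\le\bar\delta-\beta$, then recovery succeeds with probability at most $4\exp\big(-\beta^2/(8(\bar\delta+\beta))\big)$. Taking $\beta=\varepsilon\bar\delta/2$ proves the second assertion. ∎

### G. Proof of Proposition 2

Take $N^2$ independent, uniformly random orthonormal bases of $\mathbb R^N$. Almost surely, any $N$ of the resulting vectors $x_1,\dots,x_{N^3}$ are linearly independent. Fix such a realization, and let $\Sigma$ be the union of the lines they span.

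Discard the zero atoms of $D$. If none remains, then $R=0$ and the solution is never unique. Otherwise set
$$L=\sum_j\|d_j\|,\qquad\rho_i=\sum_{j:\,d_j\perp x_i}\|d_j\| .$$
In each basis the $\ell^1$ norm dominates the $\ell^2$ norm, so $\sum_iR(x_i)\ge N^2L$. Each atom is orthogonal to at most $N-1$ of the vectors, so $\sum_i\rho_i\le(N-1)L$. Hence $R(x_i)>N\rho_i$ for some $i$, and we take $x_0=x_i$.

The set $\partial R(x_0)$ lies within distance $\rho_i$ of $\eta_0=D\operatorname{sign}(D^*x_0)$. Also $\|\eta_0\|\ge\langle\eta_0,x_0\rangle=R(x_0)$. If $x_0$ solves $(\mathcal P_0)$, then $\partial R(x_0)$ meets $(\operatorname{Ker}\Phi)^\perp$. In that case every unit vector $\nu\in\operatorname{Ker}\Phi$ satisfies
$$|\langle\eta_0,\nu\rangle|\le\rho_i<\|\eta_0\|/N .$$
A uniformly chosen unit vector of $\operatorname{Ker}\Phi$ is uniform on the sphere. The density of one of its coordinates is at most $\sqrt{N/2\pi}$. The last event therefore has probability at most $N^{-1/2}$. ∎

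### H. Proof of Proposition 3

*Step 1: choice of the signal.* For $1\le j\le N-1$, let $h_j$ be the indicator of $\{1,\dots,j\}$, and let $\mathbf 1$ be the constant signal. Choose $(j,t)$, with $t\in\mathbb R$, maximizing $R(h_j+t\mathbf 1)-t^2$. Set $x_0=h_j+t\mathbf 1$, so that $\mathcal G=\operatorname{span}(x_0,\mathbf 1)$. Since $R\ne0$, the maximum is positive and $R(x_0)>0$.

By homogeneity and maximality, every $\eta\in\partial R(x_0)$ satisfies
$$\langle\eta,x_0\rangle=R(x_0),\qquad\langle\eta,\mathbf 1\rangle=2t,\qquad\langle\eta,h_i-h_j\rangle\le0\ \text{ for all }i.\tag{9}$$
In particular, $e=P_{\mathcal G}\eta$ is a nonzero vector that does not depend on $\eta$.

*Step 2: a limiting certificate.* This step follows the necessity arguments of [1], [32]. Almost surely, $\Phi$ is injective on $\mathcal G$ and $\Phi^*$ is injective. Suppose that no constant $c$ as in the statement exists. Then there are solutions $x_n\in\mathcal G$ for parameters with $\lambda_n\to0$ and $w_n/\lambda_n\to0$.

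Comparing their objective with that of $x_0$ shows that $x_n\to x_0$. The vectors $p_n=(\Phi x_0+w_n-\Phi x_n)/\lambda_n$ satisfy $\Phi^*p_n\in\partial R(x_n)$, so they are bounded. A cluster point $p$ satisfies
$$p\in\Phi\mathcal G,\qquad\eta:=\Phi^*p\in\partial R(x_0).$$

There is exactly one $p\in\Phi\mathcal G$ with $P_{\mathcal G}\Phi^*p=e$. It is a function of $\Phi P_{\mathcal G}$, and $\|p\|\ge\|e\|/\|\Phi P_{\mathcal G}\|$. Conditionally on $\Phi P_{\mathcal G}$, the vector $\Phi^*p$ has the law of $e+\|p\|P_{\mathcal G^\perp}g$. We bound the probability that it satisfies (9).

*Step 3: reduction to a random walk.* One side of the jump has length $n\ge N/2$. On this side, $e$ is constant with absolute value at most $\|e\|/\sqrt n$, and $P_{\mathcal G^\perp}g$ equals $g$ minus its mean. The last inequality in (9), for $i$ on this side, requires
$$S_m-\tfrac mnS_n\le\mu m\quad(1\le m\le n),\qquad\mu=\|\Phi P_{\mathcal G}\|/\sqrt n,$$
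where $S$ is a standard Gaussian random walk. The left sides are independent of $S_n$, and $\mathbb P(S_n\le0)=1/2$. The conditional probability of this event is thus at most $2b_n$, where
$$b_n=\mathbb P(S_m\le\mu m\text{ for all }m\le n).$$

*Step 4: the estimate.* Sparre Andersen's identity [33, Section XII.7] states that
$$\sum_{m\ge0}b_mu^m=\exp\Big(\sum_{m\ge1}\frac{u^m}m\,\mathbb P(S_m\le\mu m)\Big),\qquad0<u<1 .$$
We have $\mathbb P(S_m\le\mu m)\le\frac12+\mu\sqrt{m/2\pi}$. Take $u=e^{-1/L}$ for an integer $L\ge1$. The right side is then at most $\sqrt{2L}\,e^{\mu\sqrt{L/2}}$. Since $b_m$ is nonincreasing, the left side is at least $e^{-1}Lb_L$.

For $\mu\le1$, choose $L=\min(n,\lfloor\mu^{-2}\rfloor)$. This gives $b_n\le C(\mu+n^{-1/2})$, a bound that is trivial for $\mu>1$. Finally $\mathbb E\|\Phi P_{\mathcal G}\|\le\sqrt{2Q}$. The certificate of Step 2 therefore exists with probability at most $C\sqrt{Q/N}$. ∎

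## Conclusion

For every union of subspaces, some convex regularizer matches exhaustive search in identifiability and $\ell^2$-robustness under Gaussian measurements. For any forward operator, some convex regularizer matches it in prediction error. The constants we obtain are the best possible for convex methods. Analysis priors do not have this universality, and exact identification of the subspace can require linearly many measurements for every seminorm.

Two questions remain open. The first is whether one regularizer and one Gaussian matrix with $O(k+\log M)$ rows can recover all the signals of a model exactly and simultaneously; Corollary 1 proves this for lines. The second is to determine which models admit an optimal regularizer that can be evaluated in polynomial time.

## References

[1] S. Vaiter, G. Peyré, C. Dossal and J. Fadili, "Robust sparse analysis regularization," *IEEE Trans. Inf. Theory*, vol. 59, 2013; arXiv:1109.6222.

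[2] S. Nam, M. E. Davies, M. Elad and R. Gribonval, "The cosparse analysis model and algorithms," *Appl. Comput. Harmon. Anal.*, vol. 34, 2013.

[3] Y. M. Lu and M. N. Do, "A theory for sampling signals from a union of subspaces," *IEEE Trans. Signal Process.*, vol. 56, 2008.

[4] T. Blumensath and M. E. Davies, "Sampling theorems for signals from the union of finite-dimensional linear subspaces," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[5] L. Birgé and P. Massart, "Gaussian model selection," *J. Eur. Math. Soc.*, vol. 3, 2001.

[6] V. Chandrasekaran, B. Recht, P. A. Parrilo and A. S. Willsky, "The convex geometry of linear inverse problems," *Found. Comput. Math.*, vol. 12, 2012.

[7] D. Amelunxen, M. Lotz, M. B. McCoy and J. A. Tropp, "Living on the edge: phase transitions in convex programs with random data," *Inf. Inference*, vol. 3, 2014.

[8] S. Oymak and B. Hassibi, "Sharp MSE bounds for proximal denoising," *Found. Comput. Math.*, vol. 16, 2016.

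[9] Y. Zhang, M. J. Wainwright and M. I. Jordan, "Lower bounds on the performance of polynomial-time algorithms for sparse linear regression," *Proc. COLT*, 2014.

[10] E. J. Candès, Y. C. Eldar, D. Needell and P. Randall, "Compressed sensing with coherent and redundant dictionaries," *Appl. Comput. Harmon. Anal.*, vol. 31, 2011.

[11] D. Needell and R. Ward, "Stable image reconstruction using total variation minimization," *SIAM J. Imaging Sci.*, vol. 6, 2013.

[12] J.-F. Cai and W. Xu, "Guarantees of total variation minimization for signal recovery," *Inf. Inference*, vol. 4, 2015.

[13] M. Genzel, M. März and R. Seidel, "Compressed sensing with 1D total variation: breaking sample complexity barriers via non-uniform recovery," *Inf. Inference*, vol. 11, 2022.

[14] N. Rao, B. Recht and R. Nowak, "Universal measurement bounds for structured sparse signal recovery," *Proc. AISTATS*, 2012.

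[15] S. Oymak, A. Jalali, M. Fazel, Y. C. Eldar and B. Hassibi, "Simultaneously structured models with application to sparse and low-rank matrices," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[16] Y. Zhang, M. J. Wainwright and M. I. Jordan, "Optimal prediction for sparse linear models? Lower bounds for coordinate-separable M-estimators," *Electron. J. Stat.*, vol. 11, 2017.

[17] M. Celentano and A. Montanari, "Fundamental barriers to high-dimensional regression with convex penalties," *Ann. Statist.*, vol. 50, 2022.

[18] Y. Traonmilin and R. Gribonval, "Stable recovery of low-dimensional cones in Hilbert spaces: one RIP to rule them all," *Appl. Comput. Harmon. Anal.*, vol. 45, 2018.

[19] Y. Traonmilin, R. Gribonval and S. Vaiter, "A theory of optimal convex regularization for low-dimensional recovery," *Inf. Inference*, vol. 13, 2024.

[20] O. Leong, E. O'Reilly, Y. S. Soh and V. Chandrasekaran, "Optimal regularization for a data source," arXiv preprint, 2022.

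[21] N. Srebro, K. Sridharan and A. Tewari, "On the universality of online mirror descent," *Proc. NIPS*, 2011.

[22] G. Leung and A. R. Barron, "Information theory and mixing least-squares regressions," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[23] D. Dai, P. Rigollet and T. Zhang, "Deviation optimal learning using greedy Q-aggregation," *Ann. Statist.*, vol. 40, 2012.

[24] F. Aurenhammer, F. Hoffmann and B. Aronov, "Minkowski-type theorems and least-squares clustering," *Algorithmica*, vol. 20, 1998.

[25] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, vol. 6, 1996.

[26] C. Thrampoulidis, S. Oymak and B. Hassibi, "Simple error bounds for regularized noisy linear inverse problems," *Proc. IEEE ISIT*, 2014.

[27] A. Bora, A. Jalal, E. Price and A. G. Dimakis, "Compressed sensing using generative models," *Proc. ICML*, 2017.

[28] P. Niyogi, S. Smale and S. Weinberger, "Finding the homology of submanifolds with high confidence from random samples," *Discrete Comput. Geom.*, vol. 39, 2008.

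[29] R. G. Baraniuk and M. B. Wakin, "Random projections of smooth manifolds," *Found. Comput. Math.*, vol. 9, 2009.

[30] Y. Yang and A. Barron, "Information-theoretic determination of minimax rates of convergence," *Ann. Statist.*, vol. 27, 1999.

[31] Y. Gordon, "On Milman's inequality and random subspaces which escape through a mesh in $\mathbb R^n$," in *Geometric Aspects of Functional Analysis*, Lecture Notes in Math. 1317, 1988.

[32] S. Vaiter, G. Peyré and J. Fadili, "Model consistency of partly smooth regularizers," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

[33] W. Feller, *An Introduction to Probability Theory and Its Applications*, vol. II, 2nd ed., Wiley, 1971.
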